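# Causal and stable first-order spin hydrodynamics at finite polarization from the novel relaxation time approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The novel relaxation time approximation for massive spin-1/2 particles is extended to all orders in the spin polarization tensor, with antiparticles and with a relaxation time that depends on momentum and spin. The first-order Boltzmann equation is solved without truncation. The transport matrix is symmetric, so the Barnett-like effect is accompanied by an Einstein–de Haas-like effect. Two hydrodynamic frames are then constructed in which the eleven coupled equations are nonlinearly causal, strongly hyperbolic and locally well posed. In both, homogeneous equilibria of any admissible polarization are linearly stable for all inertial observers. One frame has an explicit and sharp causality condition. The other retains the rotating global equilibria as exact solutions.

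## I. Introduction

When collisions are local, the spin and orbital parts of angular momentum are conserved separately, and the spin polarization tensor $\omega_{\mu\nu}$ becomes a hydrodynamic field [1]. Bhadury [2] adapted the novel relaxation time approximation (NRTA) [3] to such a fluid. His collision kernel conserves energy, momentum and spin in any frame. It was solved in a truncated basis, at zero chemical potential and to linear order in $\omega_{\mu\nu}$, and no Einstein–de Haas-like effect was found. Antiparticles were left open. So was the expectation that the theory is causal in the manner of Bemfica–Disconzi–Noronha–Kovtun (BDNK) hydrodynamics [4,5].

Several parts of the causality problem are understood. Perfect spin hydrodynamics is nonlinearly causal to all orders in $\omega_{\mu\nu}$ [6,7]. With dissipation, Weickgenannt [8] obtained sufficient conditions for linear causality and stability around an unpolarized state, where spin and fluid modes decouple. Lu, Zhong and Feng [9] studied a polarized background. They found the first-order Landau-frame theory acausal, and derived linear conditions for an Israel–Stewart-type extension along and across the spin axis. Without spin, strongly hyperbolic frames are known [5,10], and Armas [11] has constructed linearly stable and causal frames for any equation of state of an isotropic fluid with at most one charge. His construction uses rotational symmetry to factorize the dispersion relation. A general polarization removes that symmetry and leaves a determinant of degree 22.

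In this work we treat the coupled dissipative problem at finite polarization. We extend the kernel of Ref. [2], invert it exactly, and prove that the resulting first-order theory has causal, well-posed and stable frames. The polarization is restricted only by the convergence of the equilibrium integrals. The proof uses operator inequalities and never expands the determinant.

Section II sets up the currents, and Section III gives the kernel, its solution and the two frames. Transport is discussed in Section IV. Section V contains the main result, with one estimate deferred to Appendix A. Section VI concludes.

*Notations and conventions:* We set $\hbar=c=k_B=1$ and work in Minkowski space with signature $(+,-,-,-)$. The mass is $m>0$, and $s^{\mu\nu}=\epsilon^{\mu\nu\alpha\beta}p_\alpha s_\beta/m$ with $s\cdot p=0$ and $s\cdot s=-\mathfrak s^2$. Particles and antiparticles carry $q=\pm1$. We write $\int_\Gamma=\sum_q\int dP\,dS$, with the invariant momentum and spin measures of Ref. [2]. Three-vectors are bold, and $k=|\mathbf k|$.

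## II. Relativistic Spin Hydrodynamics at Finite Polarization

The eleven collision invariants and their conjugate fields are
$$\chi_I=(q,\,-p^\mu,\,s^{\mu\nu}),\qquad \zeta^I=(\xi,\,\beta_\mu,\,\omega_{\mu\nu}),\qquad \mu<\nu,\tag{1}$$
where $\beta^\mu=u^\mu/T$ and $\xi$ is the chemical potential divided by $T$. The net charge current, the energy-momentum tensor (up to sign) and the spin tensor are collected in
$$\mathcal J^\mu_I=\int_\Gamma p^\mu\chi_I f_s,\qquad \partial_\mu\mathcal J_I^\mu=0 .\tag{2}$$
In local equilibrium $f_{0s}=F(\zeta^I\chi_I)$, with $F(x)=e^x$ or $F(x)=1/(e^{-x}+1)$. In both cases $F'>0$.

We call a state *admissible* if $\beta\cdot p-\frac12\omega_{\mu\nu}s^{\mu\nu}$ grows at least linearly with the particle energy, uniformly in direction and spin. Admissible states form an open set on which all moments of $f_{0s}$ are smooth. This set contains every state with $\mathfrak s(|\boldsymbol\kappa|+|\boldsymbol\omega|)<m/T$, where $\boldsymbol\kappa$ and $\boldsymbol\omega$ are the electric and magnetic parts of $\omega_{\mu\nu}$ relative to $u^\mu$. A restriction of this kind is already needed for the perfect fluid [6].

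In a polarized state it is convenient to use a rest frame that may differ from that of $u^\mu$. Let $n^\mu(\zeta)$ be the future unit vector that minimizes $\int_\Gamma F'\,(n\cdot p)^3$. Along a unit-speed geodesic of the unit hyperboloid, $n\cdot p$ equals its own second derivative. The integral therefore has a positive Hessian, and it diverges at infinity. Its minimum is unique and depends smoothly and covariantly on $\zeta$. At $\omega_{\mu\nu}=0$, isotropy gives $n^\mu=u^\mu$.

Components will refer to the rest frame of $n^\mu$. We define $E=n\cdot p$, $v^\mu=p^\mu/E$ and the scalar product
$$(\phi,\psi)=\int_\Gamma E\,F'\,\bar\phi\,\psi .\tag{3}$$
The minimum condition then reads
$$(E,p^i)=0 .\tag{4}$$
Let $V$ be the span of the $\chi_I$, let $P$ be the orthogonal projector on $V$, and let $Q=1-P$. We put $e=E/\|E\|$ and denote by $V'$ its orthogonal complement in $V$, with projector $P'$. By Eq. (4), the functions $b^i=v^ie=p^i/\|E\|$ belong to $V'$.

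## III. Relativistic Kinetic Theory

### A. The collision kernel

Writing $f_s=f_{0s}+F'\phi$, we take the Boltzmann equation to be $p\cdot\partial f_s=\hat L\phi$, with
$$\hat L\phi=-\frac{E F'}{\tau_R}\Big\{\phi-\chi_I(\mathcal G^{-1})^{IJ}\big(\chi_J,\phi/\tau_R\big)\Big\},\qquad \mathcal G_{IJ}=(\chi_I,\chi_J/\tau_R).\tag{5}$$
The relaxation time is any positive scalar function of $(p,s,q)$ that is smooth in $\zeta$. We assume that $\tau_R$, its $\zeta$-derivatives and $1/\tau_R$ grow at most polynomially with $E$, locally uniformly in $\zeta$. The ratio $n\cdot p/u\cdot p$ can be absorbed in $\tau_R$, so the use of $n^\mu$ costs no generality.

Equation (5) follows the counterterm prescription of Ref. [3], which was extended to mixtures in Ref. [12]. Keeping the full Gram matrix $\mathcal G$ avoids any expansion in $\omega_{\mu\nu}$. The expression in braces is the part of $\phi$ orthogonal to $V$ for the weight $EF'/\tau_R$. Hence $\hat L$ is symmetric, its null space is $V$, and
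$$\int_\Gamma\chi_I\hat L\phi=0,\qquad \int_\Gamma\phi\,\hat L\phi\le0\tag{6}$$
for every real $\phi$. The net charge is conserved, while the numbers of particles and antiparticles are not conserved separately.

### B. The first-order distribution function

Define the elements $\dot Z=\chi_I\,n\cdot\partial\zeta^I$ and $Z_i=\chi_I\partial_i\zeta^I$ of $V$. Then
$$p\cdot\partial f_{0s}=EF'G,\qquad G=\dot Z+v^iZ_i .\tag{7}$$
The equilibrium currents obey $\partial_\mu\mathcal J^\mu_{0I}=(\chi_I,G)$, so $PG$ is of second order in gradients on solutions of Eq. (2). The first-order equation is thus $\hat L\phi=EF'QG$.

For $\phi=-\tau_RQG$ all counterterms in Eq. (5) vanish, because $(\chi_J,QG)=0$. This function is therefore a solution. Adding the null space, we can write the general solution as
$$\phi=-Q\,\tau_R\,QG+X,\qquad X\in V .\tag{8}$$
No polynomial basis or truncation is needed.

### C. Frame and matching conditions

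Since $n_\mu\delta\mathcal J^\mu_I=(\chi_I,X)$, the choice of $X$ is the choice of frame and matching conditions. As in Refs. [8,13], we prescribe it directly in terms of gradients.

Merely retaining comoving derivatives in the Boltzmann equation does not ensure causality. For constant $\tau_R$, the coefficients of $\dot\beta$ and $\dot u^\mu$ in Eqs. (19a,b) of Ref. [2] vanish by the orthogonality relation used there, for all matching functions. The timelike covector $u_\mu$ is then characteristic.

We consider two choices, each with a time scale $\tau>0$. The first is
$$\text{Frame I:}\qquad X=\tau\big(\dot Z-P\,v^iZ_i\big).\tag{9}$$
It produces a symmetric second-order system, a structure introduced for spinless fluids by Freistühler and Temple [14].

For the second, decompose $\dot Z=\dot\theta e+\dot y$ and $Z_i=\theta_ie+y_i$, with $\dot y,y_i\in V'$, and set
$$\text{Frame II:}\qquad X=\tau\Big\{\big[\alpha\dot\theta+\sigma(b^i,y_i)\big]e+\dot y+b^i\theta_i+\varepsilon P'v^iy_i\Big\}.\tag{10}$$
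The positive constants are related by
$$\mu=1+\sigma,\qquad \alpha=\mu/\varepsilon-1 .\tag{11}$$

Frame II preserves the global equilibria with constant $\xi$ and $\omega_{\mu\nu}$ and antisymmetric $\partial_\mu\beta_\nu$. In such a state, Eq. (4) gives
$$\dot\theta=0,\qquad \dot y+b^i\theta_i=-p^i(\partial_0\beta_i+\partial_i\beta_0)=0,\qquad v^iy_i=-v^ip^j\partial_i\beta_j=0 .$$
Also $(b^i,y_i)=(e,v^iy_i)=0$. Hence $G=X=0$, and Eq. (2) holds exactly. In Frame I one finds $X=2\tau\dot Z$ instead, so rotating equilibria are reproduced only up to a field redefinition and higher-order terms.

## IV. Transport Properties

Inserting Eq. (8) in Eq. (2) gives the constitutive relations
$$\mathcal J_I^\mu=\mathcal J^\mu_{0I}+(v^\mu\chi_I,X)-\Lambda^{\mu\nu}_{IJ}\partial_\nu\zeta^J,\qquad \Lambda^{\mu\nu}_{IJ}=\big(Qv^\mu\chi_I,\ \tau_R\,Qv^\nu\chi_J\big).\tag{12}$$
They contain all first-order transport coefficients, to all orders in $\omega_{\mu\nu}$. The currents are moments of one distribution function, so $T^{\mu\nu}$ is exactly symmetric.

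The equilibrium entropy current satisfies $d\mathcal S_0^\mu=-\zeta^Id\mathcal J^\mu_{0I}$. For $\mathcal S^\mu=\mathcal S_0^\mu-\zeta^I\delta\mathcal J^\mu_I$ we then find
$$\partial_\mu\mathcal S^\mu=-(G,\phi)=(QG,\tau_RQG)-(PG,X).\tag{13}$$
The last term is of third order on solutions, so the second law holds to the accuracy of the theory.

The reciprocity $\Lambda^{\mu\nu}_{IJ}=\Lambda^{\nu\mu}_{JI}$ implies that if flow gradients drive spin currents, then spin gradients drive stresses. To exhibit such a term, let $\tau_R$ depend only on the particle energy. Consider a point where $\omega_{12}$ is the only nonzero polarization component and the only spatial gradients are $\partial_1\omega_{01}=-\partial_2\omega_{02}=\kappa'$. There $n^\mu=u^\mu$ by symmetry.

The functions $v^1p^2$ and $v^1s^{01}-v^2s^{02}$ have helicity $\pm2$ about the third axis, whereas $V$ contains only helicities $0$ and $\pm1$. Both are therefore orthogonal to $V$, and for any $X$,
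$$\delta T^{12}=-\kappa'\int_\Gamma\tau_RF'\,p^1p^2\,(v^1s^{01}-v^2s^{02}).$$
The spin average of $s^{\mu\nu}s^{\alpha\beta}$ is $\frac{\mathfrak s^2}{3}(\Pi^{\mu\alpha}\Pi^{\nu\beta}-\Pi^{\mu\beta}\Pi^{\nu\alpha})$, with $\Pi^{\mu\nu}=g^{\mu\nu}-p^\mu p^\nu/m^2$. The average of $s^{12}(v^1s^{01}-v^2s^{02})$ is thus $-2\mathfrak s^2p^1p^2/3m^2$. To leading order in $\omega_{12}$,
$$\delta T^{12}=\frac{2\mathfrak s^2}{45m^2}\,\omega_{12}\,\kappa'\int_\Gamma\tau_R\,|\mathbf p|^4F''\big|_{\omega=0}.\tag{14}$$
The integral is strictly positive for Boltzmann statistics. This Einstein–de Haas-like stress is of order $\omega\,\partial\omega$, which explains its absence from the linear treatment of Ref. [2]. Unlike the feedback in Ref. [15] it is dissipative, and unlike that in Ref. [16] it needs no magnetic field.

For the mode analysis we introduce two real symmetric operators on $V$,
$$A(\mathbf k)=P\,(\mathbf v\cdot\mathbf k),\qquad \Lambda(\mathbf k)=P\,(\mathbf v\cdot\mathbf k)\,Q\tau_RQ\,(\mathbf v\cdot\mathbf k).\tag{15}$$
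For $\mathbf k\ne0$ they have three properties.

* **(P1)** $\|A\|<k$.
* **(P2)** In the decomposition $\psi=\theta e+y$, one has $A=\begin{pmatrix}0&b^T\\ b&A'\end{pmatrix}$ with $b=k_ib^i\neq0$.
* **(P3)** $\Lambda e=0$, and $\Lambda$ is positive definite on $V'$.

The first follows from $|\mathbf v|<1$ and the second from Eq. (4). For the third, $\Lambda e=0$ because $v^ie\in V$. Conversely, $(\psi,\Lambda\psi)=0$ means that $(\mathbf k\cdot\mathbf p)\psi=E\psi'$ for some $\psi'\in V$. Write $\psi=cq+a\cdot p+a^{\alpha\beta}p_\alpha s_\beta$ with $a^{\alpha\beta}$ antisymmetric, and similarly for $\psi'$. Separating the parts odd in $q$ and in $s$ gives
$$(\mathbf k\cdot\mathbf p)\,c=Ec',\qquad (\mathbf k\cdot\mathbf p)\,a\cdot p=E\,a'\cdot p,\qquad (\mathbf k\cdot\mathbf p)\,a^{\alpha\beta}p_\alpha=E\,a'^{\alpha\beta}p_\alpha .$$
In the last relation $s_\beta$ could be removed because both sides are orthogonal to $p_\beta$. These identities are homogeneous polynomials in $p$, so they extend from the mass shell to all $p$. Restricting them to the hyperplane $E=0$ shows that $c=0$, that $a\cdot p\propto E$, and that $a^{\alpha\beta}$ has rank at most one. An antisymmetric matrix has even rank, so $a^{\alpha\beta}=0$ and $\psi\propto e$.

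## V. Causality and Stability

### A. The main result

Fix any compact set $\mathcal K$ of admissible states. The following conditions are to hold on $\mathcal K$ for all unit vectors $\mathbf k$. In Frame I we require
$$A^2+\Lambda/\tau<1 .\tag{16}$$
In Frame II we choose $\tau$ and $0<\lambda<1$ such that
$$1+A-\Lambda/\tau\ge\lambda,\qquad \Lambda|_{V'}/\tau\ge\lambda,\qquad \|b\|^2\ge\lambda,\tag{17}$$
and we set $\sigma=6/\lambda^3$. By (P1)–(P3) and compactness, these conditions can always be met by taking $\tau$ large and then $\lambda$ small. The same constants serve for all Lorentz transforms of $\mathcal K$.

If $\tau_R$ is bounded, any $\tau\ge\sup\tau_R$ satisfies Eq. (16) in every admissible state. Indeed, for unit $\psi$,
$$(\psi,\Lambda\psi)\le\sup\tau_R\,\big(\|(\mathbf v\cdot\mathbf k)\psi\|^2-\|A\psi\|^2\big)<\sup\tau_R\,\big(1-\|A\psi\|^2\big).$$

**Theorem.** *There is a number $\varepsilon_0(\lambda)>0$ such that Eqs. (2) and (12) have the following properties on $\mathcal K$, both in Frame I under Eq. (16) and in Frame II under Eq. (17) with $0<\varepsilon<\varepsilon_0$.*

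*(a) The nonlinear equations are causal: the characteristic roots are real for every inertial observer, and every nonzero real characteristic covector is spacelike.*

*(b) They are strongly hyperbolic, with a smooth symmetrizer, for every inertial time. Periodic data $(\zeta,\partial_t\zeta)\in H^{j+1}\times H^j$, with $j>5/2$ and $\zeta$ in the interior of $\mathcal K$, determine a unique local solution.*

*(c) Around every homogeneous equilibrium, and for every inertial observer, all linear modes with nonzero real wave vector decay.*

Let $K_\mu=(w,\mathbf k)$ be a covector. Under $\partial_\mu\zeta^I\to K_\mu\delta\zeta^I$, with $\psi=\chi_I\delta\zeta^I$, the function $X$ becomes $\mathcal X\psi$. We use $\tau$ as the unit of time from now on, so that
$$\mathcal X_{\rm I}=w-A,\qquad \mathcal X_{\rm II}=\begin{pmatrix}\alpha w&\sigma b^T\\ b&w+\varepsilon A'\end{pmatrix}.\tag{18}$$
The currents (12) are linear in first derivatives, with coefficients that depend only on $\zeta$. In an orthonormal basis of $V$, the principal symbol of the full nonlinear system is therefore
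$$\mathcal B(K)=(w+A)\mathcal X-\Lambda .\tag{19}$$
A perturbation $\psi\,e^{iK\cdot x}$ of a homogeneous state obeys
$$i(w+A)\hat\psi+\Lambda\psi=0,\qquad \hat\psi=(1+i\mathcal X)\psi\equiv\hat\theta e+\hat y .\tag{20}$$

### B. The characteristics

We first reduce $\mathcal B$ to a real symmetric matrix $H(K)$ and count its negative eigenvalues.

In Frame I, take $H=\mathcal B=w^2-A^2-\Lambda$. By Eq. (16) it is positive definite for $|w|\ge k$, $K\neq0$. At $w=0$ it is negative definite, because $\Lambda$ vanishes only on $e$ and $Ae\ne0$. The squared characteristic speeds are the eigenvalues of $A^2+\Lambda$ at $k=1$. Equation (16) is thus also necessary for subluminal propagation.

In Frame II, Eq. (11) gives
$$\mathcal B=\begin{pmatrix}D&h^T\\ h/\varepsilon&M\end{pmatrix},\tag{21}$$
where, with $B=\|b\|^2$,
$$D=\alpha w^2+B,\qquad h=(\mu w+\varepsilon A')b,\qquad M=\sigma bb^T+(w+A')(w+\varepsilon A')-\Lambda .$$
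Hence $H=\mathrm{diag}(1/\varepsilon,1)\,\mathcal B$ is symmetric. This is the reason for imposing Eq. (11). Since $D>0$, the matrix $H$ has as many negative and zero eigenvalues as the Schur complement
$$\mathcal R=M-hh^T/d,\qquad d=\varepsilon D=(\mu-\varepsilon)w^2+\varepsilon B .\tag{22}$$

For $k=0$ and $w\neq0$, $H$ is positive definite. Now let $k=1$. Averaging the first inequality of Eq. (17) over $\pm\mathbf k$ gives $\Lambda\le1$. For $|w|\ge\lambda/3$,
$$\mathcal R=\mathcal R_0+O(\varepsilon w^2),\qquad \mathcal R_0=w^2+wA'-bb^T-\Lambda,$$
with constants that depend only on $\lambda$. For small $\varepsilon$ we obtain the following.

* For $|w|\ge1$, put $\psi=y-e\,(b,y)/w$. Then Eq. (17) gives
$$(y,\mathcal R_0y)=\big(\psi,(w^2+wA-\Lambda)\psi\big)\ge(w^2-|w|+\lambda|w|)\|\psi\|^2\ge\lambda w^2\|y\|^2 .$$
Thus $H$ is positive definite.
* For $w=\pm\lambda/3$, we have $\mathcal R_0\le-5\lambda/9$. Thus $H$ is nonsingular with ten negative eigenvalues.
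* For $w=0$, we have $\mathcal R=\sigma bb^T-\Lambda+O(\varepsilon)$. This is positive on $b$ and negative on its orthogonal complement in $V'$. Thus $H$ is nonsingular with nine negative eigenvalues.

In both frames, therefore, all nonzero real characteristic covectors are spacelike.

Next, let $t_\mu$ be future timelike and let $\ell_\mu$ be real and not parallel to $t_\mu$. Write
$$H(\Omega t+\ell)=\Omega^2H_2+\Omega H_1+H_0,\qquad H_2>0 .$$
We use the standard sign counting for symmetric matrix polynomials [17]. As $\Omega$ increases, the covector passes from the past to the future light cone without meeting the origin. It has $w=0$ at some $\Omega_0$. In Frame II we also pick $\Omega_-<\Omega_0<\Omega_+$ at which $w=-\lambda k/3$ and $w=\lambda k/3$, respectively. Along the line, the number of negative eigenvalues takes the successive values
$$0,\,11,\,0\quad\text{(Frame I)},\qquad 0,\,10,\,9,\,10,\,0\quad\text{(Frame II)}.$$

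The total variation is 22 in both cases, which is the degree of $\det H$. Across a root the count changes by at most $\dim\ker H$, and this is at most the multiplicity of the root. All these bounds must therefore be saturated. Every root is real, which completes (a), and its multiplicity equals $\dim\ker H$.

It also follows that the eigenvalues of $H$, which are analytic in $\Omega$, have only simple zeros, and that all crossings between consecutive marked points have the same direction. Hence $dH/d\Omega$ is definite on each kernel. It is positive in the rightmost interval and alternates in sign from one interval to the next.

Define
$$C=\begin{pmatrix}0&1\\-H_2^{-1}H_0&-H_2^{-1}H_1\end{pmatrix},\qquad W_0=\begin{pmatrix}H_1&H_2\\H_2&0\end{pmatrix},\qquad W=W_0\prod_l(C-\Omega_l),\tag{23}$$
where the product runs over the one or three marked points. For unit spatial $\ell$, the matrix $C$ is the symbol of the usual pseudodifferential reduction to first order. Since $W_0C=\mathrm{diag}(-H_0,H_2)$ is symmetric, so are $W$ and $WC$.

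The eigenvectors $U=(\psi,\Omega\psi)$ of $C$, with $\psi\in\ker H$, span the whole space, and different eigenspaces are $W_0$-orthogonal. On each eigenspace,
$$U^TWU=\Big(\psi,\frac{dH}{d\Omega}\psi\Big)\prod_l(\Omega-\Omega_l)>0 .$$
Thus $W$ is a positive symmetrizer. With the $\Omega_l$ held fixed, it is smooth and remains positive for nearby $(\zeta,\ell)$. A partition of unity then gives a smooth global symmetrizer.

A quasilinear first-order system with such a symmetrizer has a unique local solution for $H^j$ data on the three-torus when $j>5/2$. The same holds for the reduction of a second-order system [18, Ch. 5]. This proves (b).

### C. The linear modes

We first show that Eq. (20) has no nontrivial solution with real $K\ne0$. At $\mathbf k=0$ the roots are $w=0$, $w=i$ and, in Frame II, $w=i/\alpha$. So let $\mathbf k\neq0$.

In Frame I, take $\|\psi\|=1$ and $a=(\psi,A\psi)$. The scalar product of Eq. (20) with $\psi$ is
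$$i(w+a)-w^2+\|A\psi\|^2+(\psi,\Lambda\psi)=0 .$$
For real $w$ this requires $w=-a$ and $\|(A-a)\psi\|^2+(\psi,\Lambda\psi)=0$. By (P3), $\psi\propto e$. By (P2), $e$ is not an eigenvector of $A$, which is a contradiction. Frame II is treated in Appendix A.

Now fix the frame parameters and let $k\to0$. Eleven roots approach $i$ or $i/\alpha$, and the other eleven approach zero. For the latter, with $\|\psi\|=1$, we have $\hat\psi=\psi+o(1)$, and Eq. (20) gives $w=O(k)$. Its $V'$ component,
$$i(w+A')\hat y+ib\hat\theta+\Lambda y=0,\tag{24}$$
gives $|\hat\theta|\le O(\|\hat y\|)+o(1)$. Hence $\|y\|$ stays away from zero. The real part of the scalar product of Eq. (20) with $\hat\psi$ then yields
$$\mathrm{Im}\,w\;\|\hat\psi\|^2=\mathrm{Re}(\hat y,\Lambda y)=(y,\Lambda y)+o(k^2)>0 .$$
All 22 modes therefore decay at small $k$ in the rest frame of $n^\mu$.

Finally, set $K=\Omega t+\ell$. The dispersion polynomial in $\Omega$ has leading coefficient proportional to $\det\mathcal B(t)\ne0$. Its roots vary continuously over the connected set of pairs with $t$ future timelike and $\ell$ not parallel to $t$. They are never real, so they all remain in the half-plane $\mathrm{Im}\,\Omega>0$. This proves (c). The last step is an instance of the known observer independence of stability in causal theories [5,19].

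## VI. Conclusions and outlook

We have extended the NRTA for spin to finite polarization and finite net charge, and solved it at first order without truncation. The resulting theory contains a dissipative Einstein–de Haas-like stress. On every compact set of admissible states it has frames in which it is nonlinearly causal, locally well posed and linearly stable, and one of these keeps the rotating equilibria exact. This gives the causal first-order theory anticipated in Ref. [2], without the assumption of small polarization. Section V uses only (P1)–(P3) and smoothness in $\zeta$, so it applies to any collision operator whose symmetric transport matrix has these properties.

The result has several limits. Spin is classical and collisions are local. Stability is proved for linear perturbations of homogeneous states. Our matching conditions contain gradients, and we do not claim that they can be written as the pure moment conditions of Ref. [2]. In Frame II the threshold $\varepsilon_0$ is shown to exist but is not computed, and the long time $\alpha\tau$ narrows the range of gradients in which first order is accurate. Frame I is therefore the more practical choice. Nonlocal collisions and the stability of rotating states remain to be studied.

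## Appendix A: Absence of real modes in Frame II

We use only the bounds $\|A'\|\le k$, $\lambda k^2\le B\le k^2$ and $\lambda k^2\le\Lambda|_{V'}\le k^2$, so the resulting threshold depends on $\lambda$ alone.

Suppose that no threshold exists. Then there is a sequence $\varepsilon\to0$, with operators obeying these bounds, for which Eq. (20) has a nontrivial solution with real $w$ and $k>0$. We pass to subsequences freely, and $O$ and $o$ refer to this sequence.

Let $z=(b,y)$ and $\gamma=(h,y)$. By Eq. (21), the two components of Eq. (20) are
$$\theta=\frac{iz-\gamma}{D-iw},\qquad \big[i(w+A')-M\big]y+(ib-h/\varepsilon)\,\theta=0 .\tag{A1}$$
Thus $y\neq0$, and we normalize $\|y\|=1$. Then $|z|\le k$ and $|\gamma-\mu wz|\le\varepsilon k^2$. We also have
$$\hat\theta=(1+i\alpha w)\theta+i\sigma z,\qquad \hat y=(1+iw)y+i(b\theta+\varepsilon A'y).\tag{A2}$$

*Step 1: $k$ is bounded below.* Suppose $k\to0$. For real $w$, Eq. (20) gives $\mathrm{Re}(\hat y,\Lambda y)=0$. With Eq. (A2) this implies $\lambda\le k(|\theta|+\varepsilon)$, so eventually $|\theta|\ge\lambda/2k$.

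The first of Eqs. (A1) gives $|w||\theta|\le k(1+\mu|w|+\varepsilon k)$, whence $w=O(k^2)$. The second then gives $\|ib-h/\varepsilon\|\,|\theta|=O(k)$. Since $b$ and $h$ are real, $\|ib-h/\varepsilon\|\ge\sqrt\lambda\,k$. Hence $\theta=O(1)$, a contradiction. From now on $1=O(k)$.

*Step 2: two scalar relations.* Put $a=(y,A'y)$. The scalar product of the second of Eqs. (A1) with $y$ is
$$i(w+a)-(y,My)+\frac{(i\varepsilon\bar z-\bar\gamma)(iz-\gamma)}{d-i\varepsilon w}=0 .\tag{A3}$$
The numerator equals $|\gamma|^2-i(1+\varepsilon)\mu w|z|^2+O(\varepsilon k^2|z|)$. Define
$$Y=\mu w|z|^2/d,\qquad r=\varepsilon k^2|z|/d .$$
From $d\ge w^2+\varepsilon\lambda k^2\ge2\sqrt{\varepsilon\lambda}\,|w|k$ we obtain
$$0\le wY\le\mu|z|^2,\qquad r\le\frac{|z|}{\lambda},\qquad \frac{\varepsilon w}{d}=O\Big(\frac{\sqrt\varepsilon}{k}\Big),\qquad \frac{|\gamma|^2}{d}=\mu wY+O(\sqrt\varepsilon\,k^2).$$
The imaginary part of Eq. (A3) is therefore
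$$w+a=[1+o(1)]\,Y+O(r)+o(k).\tag{A4}$$
Multiplying by $w$ shows that $w=O(k)$, and then Eq. (A4) gives $Y=O(k)$. The real part of Eq. (A3) now becomes
$$\lambda k^2\le(y,\Lambda y)=\sigma|z|^2+w(w+a)-\mu wY+O(r)+o(k^2).\tag{A5}$$

*Step 3: $w=o(k)$.* Suppose $|w|/k$ is bounded below. Then $r=o(k)$ and $wY=|z|^2+o(k^2)$. Equation (A4) gives $w(w+a)=|z|^2+o(k^2)$. Since $\sigma+1-\mu=0$, the right-hand side of Eq. (A5) is $o(k^2)$, a contradiction.

*Step 4: $w=O(\varepsilon k)$.* If $z=o(k)$, the right-hand side of Eq. (A5) is again $o(k^2)$. Hence $|z|/k$ is bounded below. The bound $Y=O(k)$ then gives $|w|k=O(w^2+\varepsilon k^2)$. Together with Step 3, this proves the claim.

*Step 5: the contradiction.* By Step 4, $D-iw=B[1+O(\varepsilon)]$, $\gamma=O(\varepsilon k^2)$ and $\alpha w=O(k)$. Thus $\theta=iz/B+O(\varepsilon)$. Let $y_\parallel=bz/B$ and $y_\perp=y-y_\parallel$. Equation (A2) gives $\hat y=y_\perp+O(\varepsilon k)$, and Eq. (24) becomes
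$$iA'y_\perp+\Lambda y-(1+\sigma B+i\alpha w)\,y_\parallel=O(\varepsilon k^2).\tag{A6}$$
The real part of its scalar product with $y_\perp$ is $\mathrm{Re}(y_\perp,\Lambda y)=O(\varepsilon k^2)$. Therefore
$$\lambda k^2\le(y,\Lambda y)\le k^2\|y_\parallel\|+O(\varepsilon k^2),$$
and eventually $\|y_\parallel\|\ge\lambda/2$. Taking norms in Eq. (A6) gives $\frac\lambda2(1+\sigma\lambda k^2)\le k+2k^2$. With $\sigma=6/\lambda^3$ this reads
$$1+\frac{6k^2}{\lambda^2}\le\frac{2k}{\lambda}+\frac{4k^2}{\lambda}\le1+\frac{5k^2}{\lambda^2},$$
which is impossible for $k>0$. ∎
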